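\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Et}{\widetilde{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
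\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Iwasawa cohomology in arbitrary dimension]{\textbf{Iwasawa cohomology and the operator $\psi$ for towers of arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11S25, 11S31, 11S70, 14G22}
\keywords{Iwasawa cohomology, field of norms, perfectoid tower, Cartier operator, Milnor $K$-theory, explicit reciprocity law}

\begin{document}

\begin{abstract}
Schneider and Venjakob computed the Iwasawa cohomology of a Lubin-Tate tower over a finite extension of $\QQ_p$ by means of an operator $\psi$. We prove such a description for every tower which has a field of norms, or more generally a ring of norms. The residue field may be any field with a finite $p$-basis, the base may have any dimension, and the tower need not be Galois. Iwasawa cohomology then lives in two consecutive degrees and is computed by $\psi-1$ on differential forms of top degree. We show that the Kummer map on Milnor $K$-theory becomes the logarithmic derivative. Finally we deduce a global form of the result: if a tower of smooth rigid analytic varieties tilts to the perfection of a smooth variety $Y$, then its Iwasawa cohomology is the cohomology of $Y$ with coefficients in logarithmic forms.
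\end{abstract}

\maketitle

\section{Introduction}

Coleman's power series \cite{Col} convert norm compatible units into objects which come from characteristic $p$. Fontaine saw that, for the cyclotomic tower, this is the case $V=\ZZ_p(1)$ of a statement about all Galois representations (\cite{CC} Thm.\ II.1.3). Schneider and Venjakob \cite{SV} carried the statement over to the Lubin-Tate tower $L_\infty$ of a finite extension $L$ of $\QQ_p$. Their Thm.\ 5.13 is the exact sequence
\begin{equation}\label{f:SV}
0\to H^1_{Iw}(L_\infty,V)\to D_{LT}(V(\chi_{LT}\chi_{cyc}^{-1}))\xrightarrow{\psi-1}D_{LT}(V(\chi_{LT}\chi_{cyc}^{-1}))\to H^2_{Iw}(L_\infty,V)\to0,
\end{equation}
and their Thm.\ 6.2 expresses the Kummer map through logarithmic derivatives of Coleman series.

Since then \eqref{f:SV} has been refined to the level of complexes \cite{KV} and extended to coefficient rings \cite{AK}. Its analogue over the Robba ring is studied in \cite{Ste}, \cite{SS}, and the resulting regulator maps in \cite{SaV}. All of this concerns finite extensions of $\QQ_p$, and the proof of \eqref{f:SV} depends on the finiteness of the residue field through Tate and Pontrjagin duality. In higher dimension one has the fields and rings of norms of Scholl \cite{Scl} and Andreatta \cite{And}. For the tower of roots of unity and roots of coordinates there are Herr complexes \cite{AI}, \cite{Ze2}. Norm compatible systems in Milnor $K$-theory were treated by Fukaya \cite{Fuk}, Zerbes \cite{Ze1}, and Abrashkin and Jenni \cite{AJ}.

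The aim of this article is to show that \eqref{f:SV} needs neither a formal group, nor a finite residue field, nor dimension one. Let $R$ be a $p$-adically complete, $p$-torsion free noetherian ring such that $R/pR$ is a domain with a $p$-basis of $r$ units, and put $d:=r+1$. We consider towers $S_0\subseteq S_1\subseteq\dots$ of finite etale $R[1/p]$-algebras. Thus $S_0$ can be any complete discretely valued field of mixed characteristic whose residue field has a finite $p$-basis, or the ring of functions on a small open subset of a smooth rigid analytic variety. Suppose that the tower has a ring of norms $E$ (Def.\ \ref{norms}). Let $\bA$ be any lift of $E$ with a Frobenius, $D(V)$ the etale $\varphi$-module over $\bA$ of a representation $V$, and $\Omega_\bA$ the module of $d$-forms. In Thm.\ \ref{main} we prove that Iwasawa cohomology vanishes outside the degrees $d$ and $d+1$ and that there is an exact sequence
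\begin{equation*}
0\to H^d_{Iw}(S_\infty,V)\to D(V(-d))\otimes\Omega_\bA\xrightarrow{\psi-1}D(V(-d))\otimes\Omega_\bA\to H^{d+1}_{Iw}(S_\infty,V)\to0 .
\end{equation*}
For $L_\infty$ one has $d=1$ and $\Omega_\bA=\bA(\chi_{LT})$, which gives back \eqref{f:SV}. A dual version, Thm.\ \ref{perfectoid}, holds for every perfectoid tower.

Our second result, Thm.\ \ref{kummer}, computes the Kummer map on $\varprojlim_nK^M_d(S_n)/p^m$ for towers of fields: it is the limit of the logarithmic derivatives of symbols. The reciprocity law behind it also shows that our isomorphisms do not depend on any choices. This allows us to glue them. Let $(X_n)$ be a tower of finite etale covers of a smooth rigid analytic variety of dimension $d-1$ whose limit tilts to the perfection of a smooth variety $Y$. Then Thm.\ \ref{global} says that
\begin{equation*}
R\varprojlim_n R\Gamma(X_{n,et},V)\cong R\Gamma(Y_{et},V(-d)\otimes\nu)[-d],
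\end{equation*}
where $\nu$ is the sheaf of logarithmic $d$-forms.

Our substitute for Pontrjagin duality is coherent duality over $R$ (section \ref{sec:duality}). Although $R$ does not act equivariantly on the tilt, high Frobenius powers of $R$ do so to any given precision, and coherent duality is insensitive to Frobenius. In section \ref{sec:Iw} we use one standard tower to prove a duality for all representations of the fundamental group of $R[1/p]$. We then apply it to the representations induced from the given tower. The first step is modelled on Herr's proof of Tate duality \cite{Her}; for constant coefficients a related duality is due to Kato and Suzuki \cite{KS}. Sections \ref{sec:symbol} and \ref{sec:Kummer} follow Witt's strategy of reducing a symbol to its constant term, as in \cite{SV} \S7. The trick in Lemma \ref{chart} is taken from Achinger \cite{Ach}.

We mention two limitations. Iwasawa cohomology is here a derived limit. It is the ordinary limit for finite extensions of $\QQ_p$, and in degree $d$ for all finite $V$ (Cor.\ \ref{canonical}), but we do not decide this in degree $d+1$ in general. Secondly, in the global theorem the ground field has a perfect residue field.

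\section*{Notation}

The prime $p$ is arbitrary. A $p$-basis of a reduced ring $E$ of characteristic $p$ is a finite family $(x_i)$ such that the monomials $x^a$, $0\le a_i<p$, form a basis of $E$ over $E^p$. A noetherian ring with a $p$-basis is regular of finite dimension.

A \emph{base} is a $p$-adically complete, $p$-torsion free noetherian ring $R$ with units $t_1,\dots,t_r$ such that $\Rb:=R/pR$ is a domain with $p$-basis $(t_i)$. We put $d:=r+1$. Examples are Cohen rings of fields with a $p$-basis, and $W(k)\langle t_i^{\pm1}\rangle$ or $W(k)[[t_i-1]]$ for perfect $k$. The ring $R/p^m$ is formally etale over $(\ZZ/p^m)[t]$. So if $B$ is complete for an ideal $J\ni p$, a homomorphism $R\to B/J$ lifts uniquely to $B$ once lifts of the images of the $t_i$ are prescribed. In particular $R$ has a unique Frobenius lift $\varphi$ with $\varphi(t_i)=t_i^p$.

Let $\overline S$ be the union of the finite etale $R[1/p]$-algebras in an algebraic closure of the fraction field of $R$, and let $G$ be its Galois group. A \emph{tower} is an increasing sequence $(S_n)$ of such algebras. We write $G_n\subseteq G$ for the corresponding open subgroups and $H:=\bigcap G_n$. The integral closure of $R$ in $S_n$ is $S_n^\circ$. The $p$-adic completions of $\bigcup S_n$ and $\overline S$ with respect to these integral structures are $S_\infty$ and $C$. The superscripts $\circ$ and $\circ\circ$ denote power bounded and topologically nilpotent elements.

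A finite module over a profinite group always has $p$-power order and a continuous action, and $V^\vee:=\Hom(V,\QQ_p/\ZZ_p)$. The twist $V(i)$ is by the cyclotomic character $\chi$. For a finitely generated $\ZZ_p$-module $V$ with a continuous $G_0$-action we put
\begin{equation*}
R\Gamma_{Iw}(S_\infty,V):=R\varprojlim_{m,n}C^\bullet(G,\Ind_{G_n}^GV/p^m),
\end{equation*}
where the transition maps in $n$ induce corestriction. For an endomorphism $f$ of a module or complex $M$ we let $C_f(M)$ be the total complex of $M\xrightarrow{f-1}M$, placed in degrees $0$ and $1$.

\section{Differential forms and the operator $\psi$}\label{sec:psi}

In this section $E$ is a noetherian domain with a $p$-basis $x_1,\dots,x_e$ of units, and $H$ is its fundamental group. Let $L/\QQ_p$ be finite with integers $o_L$, prime element $\pi$ and residue field $k_L\subseteq E$ of order $q=p^f$. A \emph{Frobenius lift} of $E$ over $o_L$ is a $\pi$-adically complete, $\pi$-torsion free $o_L$-algebra $\bA$ with $\bA/\pi=E$, together with an $o_L$-algebra endomorphism $\varphi$ lifting the $q$th power map. The algebra $\bA$ exists and is unique up to isomorphism. We write $x_i$ also for lifts of the $x_i$; there is a unique $\varphi$ with $\varphi(x_i)=x_i^q$.

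\begin{remark}\label{congruence}
If two homomorphisms of $o_L$-algebras $\alpha,\beta:\bA\to B$ agree modulo an ideal $J\ni\pi$, then $\alpha\varphi^k$ and $\beta\varphi^k$ agree modulo $J^{k+1}$.
\end{remark}
\begin{proof}
Write $\varphi(x)=x^q+\pi y$. Then $\alpha\equiv\beta\bmod J^j$ implies $\alpha\varphi\equiv\beta\varphi\bmod J^{j+1}$.
\end{proof}

The module $\Omega_\bA$ of continuous $e$-forms of $\bA$ over $o_L$ is free on $\dlog x:=\bigwedge_i dx_i/x_i$. A finite flat local complete intersection homomorphism of noetherian rings has a trace map on differential forms. It satisfies the projection formula, is transitive, commutes with base change, and is the usual trace in the etale case (\cite{Kun} Thm.\ 16.1). We define $\psi:\Omega_\bA\to\Omega_\bA$ to be the trace along $\varphi$. If $\varphi(x_i)=x_i^q$, one finds after inverting $p$ that
\begin{equation}\label{f:psi}
\psi\Big(\sum_{0\le a_i<q}\varphi(c_a)x^a\dlog x\Big)=c_0\dlog x .
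\end{equation}
So modulo $\pi$ every $\psi$ is the $f$th power of the Cartier operator, and $\psi$ is surjective. Hence $\psi$ is bijective on
\begin{equation*}
T_m(\bA):=(\Omega_\bA/p^m)\big/\textstyle\bigcup_k\ker(\psi^k),\qquad\text{and}\qquad(\Omega_\bA/p^m)^{\psi=1}=T_m(\bA)^{\psi=1}.
\end{equation*}

\begin{lemma}\label{T}
Up to canonical isomorphism the pair $(T_m(\bA),\psi)$ depends only on $E$ and $L$. Write $T_m(E)$ for it if $L=\QQ_p$, and put $\nu_m(E):=T_m(E)^{\psi=1}$. Then, for any $L$, we have $(\Omega_\bA/p^m)^{\psi=1}=\nu_m(E)\otimes_{\ZZ_p}o_L$.
\end{lemma}
\begin{proof}
We work modulo $p^m$ and take $k$ large. For two Frobenius lifts on $\bA$, Remark \ref{congruence} gives $\varphi_1\varphi_2^k=\varphi_2^{k+1}$, hence $\psi_2^k\psi_1^j=\psi_2^{k+j}$ for all $j$. By symmetry both define the same quotient and the same operator on it. An automorphism $\alpha\equiv\mathrm{id}\bmod\pi$ satisfies $\alpha\varphi^k=\varphi^k$, so it acts trivially on the quotient. This proves the first claim. We may therefore take $\bA=\bA_0\otimes_{W(k_L)}o_L$ and $\varphi=\varphi_0^f\otimes1$ for a lift $(\bA_0,\varphi_0)$ over $\ZZ_p$. Then $\psi=\psi_0^f\otimes1$, and the second claim is Galois descent for $W(k_L)/\ZZ_p$.
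\end{proof}

Let $\nu_m$ be the union of the $\nu_m(E_1)$, where $E_1$ runs over the finite etale covers of $E$ in a universal cover. It is the module of logarithmic de Rham-Witt forms of top degree, but we will not use this. Let $\bA^{sep}$ be the completed union of the corresponding covers of $\bA$. For a finitely generated $o_L$-module $V$ with a continuous $H$-action put $D(V):=(\bA^{sep}\otimes_{o_L}V)^H$. This is an exact functor to etale $\varphi$-modules, and $\psi$ acts on $D(V)\otimes_\bA\Omega_\bA=(\Omega_{\bA^{sep}}\otimes V)^H$. If $p^mV=0$ we write $V\otimes\nu:=V\otimes_{\ZZ_p}\nu_m$.

\begin{proposition}\label{nu}
\begin{itemize}
\item[i.] For finite $V$ the complex $C_\psi(D(V)\otimes\Omega_\bA)$ computes $H^*(H,V\otimes\nu)$.
\item[ii.] Let $\mathcal K$ be an exact $o_L$-linear functor from finite $o_L[H]$-modules to complexes in degrees $\ge0$, with natural isomorphisms $H^i\mathcal K(V)\cong H^i(H,V\otimes\nu)$. Then the isomorphism for $i=0$ is induced by a natural homotopy equivalence $\mathcal K(V)\to C_\psi(D(V)\otimes\Omega_\bA)$, unique up to natural homotopy.
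\end{itemize}
\end{proposition}
\begin{proof}
i. Modulo $\pi$ we have $(\psi-1)(y^q\dlog x)=(y-y^q)\dlog x$. So $\psi-1$ is surjective on $\Omega_{\bA^{sep}}/p^m$, with kernel $\nu_m\otimes o_L$. These modules are flat over $o_L/p^m$, and $\Omega_{\bA^{sep}}\otimes V$ is $H$-acyclic by etale descent.

ii. Let $V^*$ be the $L/o_L$-dual of $V$. An exact functor $\mathcal F$ on finite $o_L[H]$-modules has the form $V\mapsto\Hom_H(V^*,\mathcal F_\infty)$ for the injective discrete torsion module $\mathcal F_\infty=\varinjlim\mathcal F((o_L/p^m)[H/H_1]^*)$. Both functors in question are thus represented by injective resolutions of $\varinjlim_m\nu_m\otimes o_L$.
\end{proof}

A Frobenius lift $\bA$ over $\ZZ_p$ embeds $\varphi$-equivariantly into $W(E)$. For $z=(z_0,\dots,z_{m-1})\in W_m(E)$ and $i\ge m$ we have $\varphi^i(z)=\sum_lp^l\hat z_l^{p^{i-l}}\in\bA/p^m$, with arbitrary lifts $\hat z_l$. For $z\in W_m(E^{perf})$ and $\eta\in\nu_m(E)$ we define
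\begin{equation*}
z\cdot\eta:=\psi^i(\varphi^i(z)\eta')\in T_m(E)\qquad(i\gg0),
\end{equation*}
where $\eta'\in\Omega_\bA/p^m$ is any representative of $\eta$. By the projection formula this depends neither on $i$ nor on $\eta'$, and hence not on $\bA$. Moreover $\varphi(z)\cdot\eta=\psi^{-1}(z\cdot\eta)$.

\begin{lemma}\label{dlog}
Suppose that $E$ is a field.
\begin{itemize}
\item[i.] The group $(E^\times)^{\otimes e}$ is generated by $p$-bases.
\item[ii.] Sending $\{u_1,\dots,u_e\}$ to the class of $\bigwedge_id\hat u_i/\hat u_i$, for any lifts $\hat u_i$, defines an isomorphism $\dlog:K^M_e(E)/p^m\to\nu_m(E)$.
\item[iii.] $[u_1]\cdot\dlog\{u_1,\dots,u_e\}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
i. If an entry $u$ is $p$-dependent on the previous ones, write $u=(uy)y^{-1}$ with a $y$ which is not.

ii.\ and iii. Take $\varphi(x_i)=x_i^p$. By \eqref{f:psi} the derivations $\partial_i=x_i\partial/\partial x_i$ satisfy $\psi\partial_i=p\,\partial_i\psi$, so $\psi^k$ maps exact forms into $p^k\Omega_\bA$. Hence a form which has a nonzero exact multiple vanishes in $T_m(E)$. This applies to the change caused by another choice of lifts, and to $\hat u_1^{p^i}\dlog\hat u$, which gives iii. The class of $\dlog\hat u$ is $\psi$-invariant: by i.\ we may assume that $u$ is a $p$-basis, and then we use \eqref{f:psi} for $u$. Bijectivity for $m=1$ is the theorem of Bloch, Gabber and Kato (\cite{BK} Thm.\ 2.1). The general case follows from the exact sequences $0\to\nu_1(E)\to\nu_m(E)\to\nu_{m-1}(E)$.
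\end{proof}

\section{Rings of norms}\label{sec:norms}

The ring $C$ is perfectoid, and $C^{\flat\circ}/p^\flat=C^\circ/p$. Let $\iota:\Rb\to C^{\flat\circ}$ be a lift of the structure map $\Rb\to C^\circ/p$. We also write $\iota$ for its $\varphi$-equivariant lift $R\to W(C^{\flat\circ})$.

The tower is called \emph{perfectoid} if $S_\infty$ is. Then we put $\Et:=S_\infty^\flat$, and $\iota$ can be chosen with values in $\Et^\circ$. Finite etale covers are unchanged by the completions considered here, by tilting and by perfection (\cite{Sz1} \S7, \cite{KL} \S\S2.6, 3.6). So $C^\flat$ is the completed universal cover of $\Et$, with group $H$.

\begin{definition}\label{norms}
A closed subring $E\subseteq C^\flat$ with a topologically nilpotent unit $\varpi$ is admissible if
\begin{itemize}
\item[--] $E^\circ:=E\cap C^{\flat\circ}$ is noetherian and $E$ has a $p$-basis, and
\item[--] for some $s\ge0$ the map $c\mapsto\iota(c)^{p^s}\bmod\varpi$ is a finite homomorphism $\Rb\to E^\circ/\varpi$.
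\end{itemize}
It is a ring of norms of a perfectoid tower if, in addition, $E^{perf}$ is a dense subring of $\Et$.
\end{definition}

Admissibility does not depend on $\iota$, since we may increase $s$. A ring of norms has fundamental group $H$. Each of its connected finite etale covers is a ring of norms for the corresponding cover of the tower. Here are some examples.
\begin{itemize}
\item[a.] The field of norms of an infinite strictly arithmetically profinite extension of a complete discretely valued field with perfect residue field (\cite{Win} \S4). This includes the Lubin-Tate towers. Here $d=1$.
\item[b.] The field of norms of a strictly deeply ramified tower (\cite{Scl} \S1.3), for any residue field with a $p$-basis.
\item[c.] The ring $E\langle t_i^{\flat\,\pm1}\rangle$ for the tower $K_n\langle t_i^{\pm1/p^n}\rangle$, where $(K_n)$ and $E$ are as in a.
\end{itemize}

Put $P^+:=\Rb[[Z]]$ and $P:=\Rb((Z))$. These rings have the $p$-basis $t_0:=1+Z,t_1,\dots,t_r$. Let $\bP^+:=R[[Z]]$ and let $\bP$ be the $p$-adic completion of $R((Z))$, with $\varphi(t_i)=t_i^p$ for $0\le i\le r$. A \emph{chart} of an admissible ring $E$ consists of an integer $s\geq 0$ and a finite homomorphism $j:P^+\to E^\circ$ with the following properties: $j(Z)$ is a topologically nilpotent unit, $E$ is etale over $P$, and $j\equiv\iota^{p^s}$ on $\Rb$ modulo a topologically nilpotent unit.

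\begin{lemma}\label{chart}
Every admissible ring has a chart.
\end{lemma}
\begin{proof}
The ring $E$ is regular and connected, hence a domain. Lift the given map $\Rb\to E^\circ/\varpi$ to $E^\circ$ and send $Z$ to $\varpi$. The resulting map $j_0:P^+\to E^\circ$ is finite. It is injective because $\Rb\to C^{\flat\circ}/C^{\flat\circ\circ}$ is. So a $p$-basis of $E$ has $d$ elements $x_0,\dots,x_r$. After multiplying them by a power of $\varpi^p$ we may assume $x_i\in\varpi^{2p}E^\circ$. Let $j$ be the lift of $j_0^p\bmod\varpi$ with $j(t_i)=j_0(t_i)^p+x_i$ for $0\le i\le r$. It is finite and injective as before, and $j(Z)$ is $\varpi^p$ times a unit of $E^\circ$. Since $dj(t_i)=dx_i$, the extension $E/P$ of regular domains is unramified, hence etale.
\end{proof}

A chart determines a Frobenius lift $\bA$ of $E$ over $\ZZ_p$, finite etale over $\bP$. For a finite $H$-module $V$, a \emph{lattice} in $M=D(V)$ is a finitely generated $\bP^+$-submodule $\cL$ with $\cL[1/Z]=M$. We put
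\begin{equation*}
\Wb:=W(C^\flat)/W(C^{\flat\circ\circ}),\qquad\Wb_m:=\Wb/p^m,\qquad\cN(V):=(\Wb\otimes V)^H .
\end{equation*}
The group $\Wb$ is $p$-torsion free. Each $\Wb_m$ is discrete as a module over $G$ and over $W(C^{\flat\circ})$.

\begin{lemma}\label{Wbar}
Let the tower be perfectoid and let $V$ be a finite $H$-module.
\begin{itemize}
\item[i.] The sequence $0\to V\to\Wb\otimes V\xrightarrow{\varphi-1}\Wb\otimes V\to0$ is exact.
\item[ii.] $H^i(H,\Wb\otimes V)=0$ for $i>0$. In particular $\cN$ is exact.
\item[iii.] Let $E$ be a ring of norms with a chart, let $pV=0$ and $M:=D(V)$. Then the kernel $M^{++}$ of $M\to\cN(V)$ is a lattice on which $\varphi$ is topologically nilpotent, and $\cN(V)=\bigcup_i\varphi^{-i}(M/M^{++})$.
\end{itemize}
\end{lemma}
\begin{proof}
By devissage we may assume $pV=0$ throughout. i. This is Artin-Schreier theory for $C^\flat$, since $\varphi-1$ is bijective on $C^{\flat\circ\circ}$.

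ii. Let $\Et_1/\Et$ be a finite Galois cover which splits $V$, with group $\Sigma$. The module $\Et_1\otimes V$ is $\Sigma$-acyclic. The higher cohomology of $\Et_1^\circ\otimes V$ is killed by the ideal $\Tr(\Et_1^\circ)$. This ideal contains a topologically nilpotent unit $\varpi$ and is stable under $p$th roots. Since $\Et_1^{\circ\circ}=\bigcup_k\varpi^{1/p^k}\Et_1^\circ$, the module $\Et_1^{\circ\circ}\otimes V$ is acyclic, and then so is $(\Et_1/\Et_1^{\circ\circ})\otimes V$. Now pass to the union over $\Et_1$.

iii. Let $E_1/E$ correspond to $\Et_1$. An element of $E_1^\circ$ has power bounded conjugates, so it is integral over $E^\circ$. Hence $E_1^\circ$ is finite over $P^+$, and $M^{++}=(E_1^{\circ\circ}\otimes V)^\Sigma$ has the stated properties. By the proof of ii.\ the group $\cN(V)$ is the quotient of $\Et\otimes_EM$ by an open subgroup, and $\bigcup_i\varphi^{-i}(M)=E^{perf}\otimes_EM$ is dense in $\Et\otimes_EM$.
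\end{proof}

\section{Residue duality}\label{sec:duality}

Let $I^\bullet$ be the Cousin complex of $\Omega_R\otimes\QQ_p/\ZZ_p$ on $\Spec\Rb$. As $R$ is regular, this is a finite resolution by injective $R$-modules. It is functorial, and $\varphi$ is the identity on $\Spec\Rb$, so $\psi$ extends to $I^\bullet$. By \eqref{f:psi} the map $\psi$ induces an isomorphism $\varphi_*\Omega_R\cong\Hom_R(\varphi_*R,\Omega_R)$, and hence also $\varphi_*I^\bullet\cong\Hom_R(\varphi_*R,I^\bullet)$. For a $p$-power torsion $R$-module $M$ we put
\begin{equation*}
\Delta(M):=\Hom_R(M,I^\bullet).
\end{equation*}
This functor is exact. By adjunction, $\lambda\mapsto\psi^k\circ\lambda$ is a bijection from $\Hom_R(M,I^j)$ onto the set of additive maps $\mu:M\to I^j$ with $\mu(\varphi^k(c)x)=c\mu(x)$ for all $c\in R$.

\begin{definition}
An additive map $g:M\to M'$ has degree $h\in\ZZ$ if, for each finitely generated submodule $M_0\subseteq M$ and all large $k$, we have $g(\varphi^k(c)x)=\varphi^{k+h}(c)g(x)$ for all $c\in R$ and $x\in M_0$.
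\end{definition}

We regard $h$ as part of the datum. By the above bijection such a map has a unique adjoint $g^*:\Delta(M')\to\Delta(M)$ with
\begin{equation}\label{f:adjoint}
\psi^k\circ g^*(\lambda)=\psi^{k+h}\circ\lambda\circ g\qquad\text{on each $M_0$, for large $k$.}
\end{equation}
Degrees add under composition, and $(g_1g_2)^*=g_2^*g_1^*$. Remark \ref{congruence} supplies the following examples.

\begin{remark}\label{degree}
Let $\iota:R\to B$ and $\iota':R\to B'$ be homomorphisms to adic rings. Let $\alpha:B\to B'$ be a homomorphism with $\alpha\iota\equiv\iota'\varphi^h$ modulo an ideal of definition containing $p$. Then every $\alpha$-semilinear map between discrete modules has degree $h$.
\end{remark}

For a perfectoid tower $\cN(V)$ is a discrete $W(\Et^\circ)$-module, hence an $R$-module via $\iota$. By Remark \ref{degree} the complex $\Delta(\cN(V))$ does not depend on $\iota$. The Frobenius has degree $1$, and we write $\psi:=\varphi^*$.

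Now let $E$ be a ring of norms with a chart $(j,s)$. The residue map
\begin{equation*}
\Res:\Omega_\bP\to\Omega_R,\qquad\Big(\sum_ic_iZ^i\Big)dZ\wedge\dlog t\mapsto c_{-1}\dlog t ,
\end{equation*}
commutes with $\psi$. Indeed, by \eqref{f:psi} this reduces to the case $R=\ZZ_p$, which is \cite{SV} Prop.\ 3.17.iii. The trace $\Tr:\Omega_\bA\to\Omega_\bP$ commutes with $\psi$ as well. For a finite $H$-module $V$ put $M:=D(V^\vee)$ and $\Delta^c(M):=\varinjlim_\cL\Delta(M/\cL)$, where $\cL$ runs over the lattices. We obtain maps
\begin{equation}\label{f:zigzag}
D(V)\otimes\Omega_\bA\longrightarrow\Delta^c(M)\longleftarrow\Delta(\cN(V^\vee)).
\end{equation}
The first sends $y$ to $x\mapsto\Res\Tr(xy)$. The second is the adjoint of $M/\cL\to\cN(V^\vee)$, which is defined for small $\cL$ and has degree $s$. Both are natural in $V$ and commute with $\psi$.

\begin{proposition}\label{residue}
Both maps in \eqref{f:zigzag} induce quasi-isomorphisms on $C_\psi$.
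\end{proposition}
\begin{proof}
All three terms are exact in $V$, so we may assume $pV=0$. Then $M$ is finite projective over $P$, and the trace identifies the first term with $\Hom_P(M,\Omega_\bP/p)$. The first map is a quasi-isomorphism for every finite projective $P$-module $M$. To see this we may take $M=P$. Then $P/Z^nP^+$ is free over $\Rb$, so $\Delta(P/Z^nP^+)$ resolves $\Hom_{\Rb}(P/Z^nP^+,\Omega_R/p)=Z^{-n}P^+dZ\wedge\dlog t$.

For the second map we let $R$ act on $\cN:=\cN(V^\vee)$ through $j$, and we put $\overline M:=M/M^{++}$. The map factors as $\Delta(\cN)\twoheadrightarrow\Delta(\overline M)\hookrightarrow\Delta^c(M)$. By Lemma \ref{Wbar}.iii the kernel of the surjection is $\varprojlim_i\Delta(\varphi^{-i}\overline M/\overline M)$, and the cokernel of the injection is $\varinjlim_n\Delta(M^{++}/Z^nM^{++})$. On each term of these two limits $\psi$ is nilpotent, because $\varphi$ is. So $\psi-1$ is bijective on both limits.
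\end{proof}

\section{Iwasawa cohomology}\label{sec:Iw}

We begin with the \emph{standard tower} $R[1/p][\zeta_{p^n},t_i^{1/p^n}]$. Since $R[t_i^{1/p^n}]\cong R$ via $\varphi^n$, it is Galois with group $\Gamma=\ZZ_p(1)^r\rtimes\ZZ_p^\times$. Its completed ring of integers is $W(\Rb^{perf})\widehat\otimes\ZZ_p[\zeta_{p^\infty}]$. So it is perfectoid with ring of norms $P$, embedded by $t_0\mapsto\varepsilon=(\zeta_{p^n})$ and $t_i\mapsto t_i^\flat$. The identity is a chart with $s=0$. The group $\Gamma$ acts on $\bP^+$ by
\begin{equation*}
\gamma(t_0)=t_0^{\chi(\gamma)},\qquad\gamma(t_i)=t_0^{c_i(\gamma)}t_i\quad(i\ge1),
\end{equation*}
and trivially modulo $Z$. Hence $\Omega_\bP\cong\bP(1)$. We write $D_{st}$ and $\cN_{st}$ for the functors of this tower. The identification $D_{st}(V)=D_{st}(V(-1))\otimes\Omega_\bP$ makes $\psi$ a left inverse of $\varphi$ on $D_{st}(V)$.

Let $\Lambda:=\ZZ_p[[\Gamma]]$. Fix a resolution $Q_\bullet$ of $\ZZ_p$ by finitely generated free $\Lambda$-modules, with $Q_0=\Lambda$. Put $C^\bullet(\Gamma,M):=\Hom_\Lambda(Q_\bullet,M)$ and $C_\bullet(\Gamma,M):=M\otimes_\Lambda Q_\bullet$, where left and right modules are identified by inversion. The next lemma is known in the settings of \cite{AI} and \cite{Ze2}.

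\begin{lemma}\label{psi0}
For a finite $G$-module $V$ the complex $C^\bullet(\Gamma,D_{st}(V)^{\psi=0})$ is acyclic.
\end{lemma}
\begin{proof}
We may assume $pV=0$. Put $M:=D_{st}(V)$ and $\cL:=M^{++}$. Let $\Gamma_n$ be the normal subgroup defined by $\chi-1\equiv c_i\equiv0\bmod p^n$. For large $n$ it is uniform and acts trivially on all $Z^k\cL/Z^{k+2}\cL$. The module $M^{\psi=0}$ is the direct sum of the $t_0^{a_0}\cdots t_r^{a_r}\varphi^n(M)$ with $0\le a_i<p^n$ and $a\notin p\ZZ^d$. As a $\Gamma_n$-module such a summand is $M$ with the action
\begin{equation*}
\gamma*x=t_0^{l(\gamma)}\gamma(x),\qquad l(\gamma):=p^{-n}\Big((\chi(\gamma)-1)a_0+\sum_{i\ge1}c_i(\gamma)a_i\Big).
\end{equation*}
Filter $M$ by the $Z^k\cL$, and $\FF_p[[\Gamma_n]]$ by the powers of its maximal ideal. The graded ring is a polynomial ring, and the class of $\gamma-1$ acts on $\operatorname{gr}M$ as $l(\gamma)Z$. This is bijective for some $\gamma$, so the Koszul complex of $\operatorname{gr}M$ is acyclic. Lift the Koszul resolution to a filtered free resolution of $\FF_p$. As the filtration of $M$ is complete and exhaustive, the summand has no $\Gamma_n$-cohomology. The claim follows by Hochschild-Serre.
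\end{proof}

The algebra $\Lambda$ acts on $\cN_{st}(V)$, and on $D_{st}(V)/\cL$ for $\Gamma$-stable $\cL$, by maps of degree $0$, since the congruence of Remark \ref{congruence} is uniform in $\gamma\in\Gamma$. The following statement replaces Tate duality.

\begin{proposition}\label{duality}
For finite $G$-modules $V$ there is a chain of quasi-isomorphisms, natural in $V$, between $C^\bullet(G,V)$ and $C_\psi\Delta\big(C^\bullet(\Gamma,\cN_{st}(V^\vee(d)))\big)[-d]$.
\end{proposition}
\begin{proof}
\textit{Step 1.} By Lemma \ref{Wbar}.i and ii, $C^\bullet(G,V)$ is naturally quasi-isomorphic to $C^\bullet(\Gamma,C_\varphi\cN_{st}(V))$. By Lemma \ref{Wbar}.iii and devissage we may replace $\cN_{st}(V)$ by $D_{st}(V)$. The map $(\mathrm{id},-\psi):C_\varphi\to C_\psi$ is surjective with kernel $D_{st}(V)^{\psi=0}[-1]$. So by Lemma \ref{psi0} we arrive at $C^\bullet(\Gamma,C_\psi D_{st}(V))$.

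\textit{Step 2.} By \cite{Laz} V.2.5.8 the complex $\Hom_\Lambda(Q_\bullet,\Lambda)$ has cohomology only in degree $d$. There it is $\ZZ_p$, with $\Gamma$ acting through the determinant $\chi^r$ of the adjoint representation. A choice of generator, which we call an \emph{orientation}, gives a natural map
\begin{equation*}
C_\bullet(\Gamma,M(-r))[-d]\longrightarrow C^\bullet(\Gamma,M).
\end{equation*}
Its cone is the tensor product of $M$ with an acyclic complex of free modules. So it is a quasi-isomorphism if $M$ has finite flat dimension, which is automatic for $p>2$.

Let $p=2$ and $M=C_\psi D_{st}(V)$. Let $G'\subset G$ be the stabilizer of $\zeta_4$. Its image in $\Gamma$ is torsion free, so $G'$ has finite cohomological $2$-dimension by Step 1. As $\Gal(\overline\QQ_2/\QQ_2)$ is torsion free, an involution in $G$ would lie in $G'$. So there is none, and $G$ has finite cohomological $2$-dimension by Serre's theorem. The cohomology of the cone is therefore a $\delta$-functor in $V$ which vanishes in large degrees. It also vanishes on modules induced from $G'$. Every $V$ is a quotient of such a module, so the cone is acyclic by dimension shifting.

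For every $p$ we have now reached $C_\bullet\big(\Gamma,C_\psi(D_{st}(V(-d))\otimes\Omega_\bP)\big)[-d]$.

\textit{Step 3.} We have $C_\bullet(\Gamma,\Delta(\cN))=\Delta(C^\bullet(\Gamma,\cN))$. By Prop.\ \ref{residue} it remains to see that the maps \eqref{f:zigzag} are $\Lambda$-linear. For the second map this is functoriality of adjoints. For the first, by \eqref{f:adjoint} and continuity, we need that $\psi^k\Res\circ\gamma=\psi^k\Res$ on forms modulo $p^m$ with a pole of order $\le n$, for all $\gamma$ and $k\ge m+n$. For $\gamma\in\ZZ_p^\times$ this is the invariance of the residue under a change of variable. Let $\gamma\in\ZZ_p(1)^r$. Modulo forms without pole it suffices to consider $\varphi^k(c)\,t_1^{a_1}\cdots t_r^{a_r}Z^{-i}dZ\wedge\dlog t$ with $c\in R$ and $0\le a_l<p^k$. By Remark \ref{congruence}, $\gamma$ multiplies this form by $t_0^{\sum c_l(\gamma)a_l}$, up to a form without pole. If $a=0$ there is nothing to prove, and otherwise both sides vanish by \eqref{f:psi}.
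\end{proof}

Put $T:=\bigcup_mT_m(\Rb)=\varinjlim_\psi(\Omega_R\otimes\QQ_p/\ZZ_p)$. This group is resolved by $\varinjlim_\psi I^\bullet$. By \eqref{f:adjoint}, evaluation at a $\Gamma$-invariant element is a map of complexes $\Delta(C^\bullet(\Gamma,\cN))\to\varinjlim_\psi I^\bullet$. So Prop.\ \ref{duality} and Shapiro's lemma give, for every open $G'\subseteq G$ and finite $G'$-module $V$, a pairing
\begin{equation}\label{f:pairing}
\langle\ ,\ \rangle:(\Wb\otimes V^\vee(d))^{G'}\times H^d(G',V)\longrightarrow T .
\end{equation}
It is natural in $V$, restriction is adjoint to corestriction, and $\langle\varphi z,x\rangle=\psi^{-1}\langle z,x\rangle$.

\begin{theorem}\label{perfectoid}
For every perfectoid tower there is a chain of quasi-isomorphisms, natural in the finite $G_0$-module $V$, between $R\Gamma_{Iw}(S_\infty,V)$ and $C_\psi\Delta(\cN(V^\vee(d)))[-d]$. In particular $H^i_{Iw}(S_\infty,V)=0$ for $i<d$.
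\end{theorem}
\begin{proof}
Apply Prop.\ \ref{duality} to $V_n:=\Ind_{G_n}^GV$. The $R$-modules $\cN_n:=\cN_{st}(V_n^\vee(d))$ form an increasing sequence; let $\cN_\infty$ be its union. The maps $\Delta(\cN_{n+1})\to\Delta(\cN_n)$ are surjective. So $R\Gamma_{Iw}(S_\infty,V)$ is computed by $C_\psi\Delta(C^\bullet(\Gamma,\cN_\infty))[-d]$.

The union of the $\Wb\otimes V_n^\vee(d)$ is the module of locally constant $H$-equivariant functions $G\to\Wb\otimes V^\vee(d)$. On it $c\in R$ acts by multiplying the value at $g$ by $g(\iota_{st}(c))$, where $\iota_{st}$ belongs to the standard tower. A second action of $R$ is multiplication by $\iota(c)$, for a lift $\iota$ with values in $W(\Et^\circ)$. All the maps $g\circ\iota_{st}$ and $\iota$ agree modulo $(p,[p^\flat])$. By Remark \ref{congruence} the identity has degree $0$ between the two module structures. So we may form $\Delta$ with the second one, which commutes with $G$.

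Now $C^\bullet(\Gamma,\cN_\infty)$ is a complex of $R$-modules. By Lemma \ref{Wbar}.ii for the standard tower and Shapiro's lemma, it computes $H^*(H,\Wb\otimes V^\vee(d))$. By Lemma \ref{Wbar}.ii for the given tower it is therefore a resolution of $\cN(V^\vee(d))$. As $I^\bullet$ is a finite complex of injectives, the theorem follows.
\end{proof}

\begin{theorem}\label{main}
Let $(S_n)$ be a tower with a ring of norms $E$, and let $\bA$ be any Frobenius lift of $E$ over $o_L$. For every finitely generated $o_L$-module $V$ with a continuous $G_0$-action there is an isomorphism
\begin{equation*}
\Exp^*:R\Gamma_{Iw}(S_\infty,V)\xrightarrow{\;\cong\;}C_\psi\big(D(V(-d))\otimes_\bA\Omega_\bA\big)[-d]
\end{equation*}
in the derived category of $o_L$-modules, which is functorial in $V$. For finite $V$ it gives $H^{d+i}_{Iw}(S_\infty,V)\cong H^i(H,V(-d)\otimes\nu)$. If the $S_n$ are Galois over $S_0$, and $G_0/H$ preserves $E$ and acts compatibly on $(\bA,\varphi)$, then $\Exp^*$ is $G_0/H$-equivariant.
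\end{theorem}
\begin{proof}
Choose a chart. By Prop.\ \ref{residue} and Prop.\ \ref{nu}.i, both for the lift attached to the chart, the functor $\mathcal K(V):=C_\psi\Delta(\cN(V^\vee))$ satisfies the assumptions of Prop.\ \ref{nu}.ii. So it is naturally homotopy equivalent to $C_\psi(D(V)\otimes\Omega_\bA)$. Together with Thm.\ \ref{perfectoid} this settles the case of finite $V$. In general we apply $R\varprojlim_m$ to the result for $V/p^m$, using $D(V/p^m)=D(V)/p^m$.

The chain in Thm.\ \ref{perfectoid} is equivariant by naturality, since $G_0/H$ acts on the $G$-modules $V_n$. An element of $G_0/H$ carries charts to charts. By the uniqueness in Prop.\ \ref{nu}.ii, equivariance follows once we know that $H^0\mathcal K(V)\cong(V\otimes\nu)^H$ does not depend on the chart. By left exactness it suffices to check this for $V=(\ZZ/p^m)[H/H_1]$. That is, we need it for the maps
\begin{equation}\label{f:Exp}
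\Exp^*:H^d_{Iw}(S_\infty,\ZZ/p^m(d))\xrightarrow{\;\cong\;}\nu_m(E)
\end{equation}
of all finite etale covers of the tower. This will be shown in Cor.\ \ref{canonical}, without using equivariance.
\end{proof}

For the Lubin-Tate tower take $\bA=\bA_L$ as in \cite{SV}. Then $\Omega_\bA\cong\bA_L(\chi_{LT})$, with basis $d\log_{LT}$ (\cite{SV} Lemma 3.14). Since $\varphi^*d\log_{LT}=\pi\,d\log_{LT}$, our $\psi$ is $\pi^{-1}\varphi^{-1}\circ\mathrm{trace}$ in this basis, which is the operator used there. So Thm.\ \ref{main} contains \eqref{f:SV}.

We finish this section by reducing the study of \eqref{f:Exp} to fields. Let $R'$ be the completed strict henselization of $R$ at $(p)$, with residue field $k$. It is a base with the same $t_i$. The rings $S_n\otimes_RR'$ and $E\otimes_Pk((Z))$ are finite products of fields. The factors are the fraction fields of the completed strict henselizations of $S_n^\circ$ and $E^\circ$ at the points of $\Spec(S_n^\circ/p\otimes_{\Rb}k)$ and $\Spec(E^\circ/Z\otimes_{\Rb}k)$. Now $\varinjlim S_n^\circ/p$ and $(E^\circ)^{perf}$ agree modulo a topologically nilpotent unit. So these sets of points agree for large $n$, and in the limit the local rings agree modulo that unit. Hence each factor $E'$ of $E\otimes_Pk((Z))$ is a field of norms for a tower of factors of the $S_n\otimes_RR'$. We call these the \emph{local towers}. They arise from compatible systems of minimal primes of $p$ in the $S_n^\circ$, so they depend neither on the base nor on the chart. Each map $\nu_m(E)\to\nu_m(E')$ is injective.

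\begin{lemma}\label{local}
The map \eqref{f:Exp} commutes with the passage to the local towers.
\end{lemma}
\begin{proof}
The $R$-module $I':=\Omega_{R'}\otimes\QQ_p/\ZZ_p$ is injective, and $\psi$ has the same adjunction property on it as on $I^\bullet$. Put $\Delta_1:=\Hom_R(-,I')$. The second half of the proof of Prop.\ \ref{residue}, and the limit argument in Thm.\ \ref{perfectoid}, apply to $\Delta_1$ unchanged. Steps 1 and 2 of Prop.\ \ref{duality} commute with the base change to $R'$. The remaining complexes for $R$ map to those formed with $\Delta_1$, through $I^\bullet\to I^0\to I'$. The remaining complexes for $R'$ map to them by restriction of functionals. So, for an Iwasawa class $x$, the form $\Exp^*(x)$ and the family of the $\Exp^*$ of its local images define the same functional $z\mapsto\Res\Tr(z\,\cdot)$ from $\bA/p^m$ to $I'$. An element of $\prod_{E'}\Omega_{\bA'}/p^m=\Hom_\bP(\bA,\Omega_{\bP'}/p^m)$ is determined by this functional.
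\end{proof}

\section{The residue symbol}\label{sec:symbol}

In this section $\Rb=k$ is a separably closed field and $K:=R[1/p]$. Then $C^\flat$ is a field with residue field $\overline k$. We call the elements of $W_m(\overline k)\subseteq\Wb_m$ \emph{constants}. They are fixed by $G$.

Let $\kappa\subseteq\overline k$ be a subfield with $k^{p^s}\subseteq\kappa\subseteq k^{1/p^s}$ for some $s$. The norm $K^M_r(\kappa)\to K^M_r(\kappa^p)$ is the isomorphism induced by Frobenius; this is checked on $p$-bases with the projection formula. Hence all norm maps between these groups are bijective, and we use them to identify $K^M_r(\kappa)$ with $K^M_r(k)$. For a complete discretely valued field $F$ with residue field $\kappa$ we thus have the tame symbol $\partial:K^M_d(F)\to K^M_r(k)$, with $\partial\{\pi_F,u_2,\dots,u_d\}=\{\bar u_2,\dots,\bar u_d\}$ for units $u_i$. It is unchanged by norm maps (\cite{GS} \S7.4).

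Let $E\subseteq C^\flat$ be an admissible field with a chart $(j,s)$ and normalized valuation $v_E$. Put $\res:=\psi^{-s}\Res\Tr:T_m(E)\to T_m(k)$ and
\begin{equation*}
\delta_E(z,\eta):=\res(z\cdot\eta)\qquad(z\in W_m(E^{perf}),\ \eta\in\nu_m(E)).
\end{equation*}
We have $\delta_E(\varphi z,\eta)=\psi^{-1}\delta_E(z,\eta)$. So $\delta_E$ vanishes for topologically nilpotent $z$, and it depends only on the image of $z$ in $\Wb_m$. For $y\in K^M_d(E)$ we write $\delta_E(z,y):=\delta_E(z,\dlog y)$.

A nonzero $R$-submodule of $\Omega_R/p^m$ contains $p^{m-1}\dlog t$, so it has nonzero image in $T_m(k)$. Therefore, for a lattice $\cL\subseteq\bA/p^m$,
\begin{equation}\label{f:perp}
\delta_E(\cL,\eta)=0\quad\Longrightarrow\quad\Res\Tr(\cL\eta)=0 .
\end{equation}
In particular $\delta_E(-,\eta)$ determines $\eta$. If $E$ is a field of norms, and $x\in H^d_{Iw}(S_\infty,\ZZ/p^m(d))$ has components $x_n$, then by construction and \eqref{f:adjoint}
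\begin{equation}\label{f:char}
\delta_E(z,\Exp^*x)=\langle z,x_n\rangle\qquad\text{for all $z\in\Wb_m^{G_n}$.}
\end{equation}

For an integer $c\ge0$ let $B_c\subseteq\Wb_m$ be the subgroup generated by the $\varphi^i[w]$ with $i\in\ZZ$, $w\in E$ and $v_E(w)\ge-p^{m-1}c$. It contains the constants.

\begin{lemma}\label{Witt}
Let $\beta:B_c\times(E^\times)^d\to T_m(k)$ be additive in each variable and alternating in the last $d$. Suppose that
\begin{itemize}
\item[a.] $\beta(\varphi z,u)=\psi^{-1}\beta(z,u)$;
\item[b.] $\beta([u_1],u_1,\dots,u_d)=0$ whenever $v_E(u_1)\ge-p^{m-1}c$;
\item[c.] $\beta(z,u)=0$ for all constants $z$.
\end{itemize}
Then $\beta([w],u)=0$ whenever $v_E(w)\ge-c$.
\end{lemma}
\begin{proof}
The group $E^\times$ is generated by prime elements. Using alternation and the argument of Lemma \ref{dlog}.i, we may assume that $u_1$ is a prime element and that $u_2,\dots,u_d$ lift a $p$-basis of the residue field. Fix $l$ with $p^{l-m}\ge p^{m-1}c$. Modulo the maximal ideal, every $w'\in E$ is a finite sum of monomials $y=\lambda^{p^l}u^a$ with $\lambda$ a unit and $v_E(w')\le a_1\le0$. The Witt vectors $(w_i)$ with $v_E(w_i)\ge-p^ic$ form a subgroup of $W_m(E)$ which contains $[w]$. We subtract monomials from one coordinate after the other. This writes $[w]$ in $\Wb_m$ as a sum of elements $p^i\varphi^{-i}[y]$ with $-p^{m-1}c\le a_1\le0$.

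If $a_1=0$ then $[y]$ is a constant. Otherwise let $p^h$ be the largest power of $p$ dividing $a$. Then $l-h\ge m$, and $y=y_0^{p^h}$ with $y_0=\lambda^{p^{l-h}}u^b$, where some $b_i$ is prime to $p$. By b.,
\begin{equation*}
b_i\,\beta([y_0],u)=\beta([y_0],u_1,\dots,u_{i-1},y_0,u_{i+1},\dots,u_d)=0 .
\end{equation*}
Now a.\ finishes the proof.
\end{proof}

\begin{proposition}\label{delta}
We have $\delta_E(z,y)=z\cdot\dlog\partial y$ for all constants $z$ and all $y\in K^M_d(E)$. The pairing $\delta_E$ does not depend on the chart.
\end{proposition}
\begin{proof}
After applying a power of $\varphi$ we may assume that $z$ is the image of $j(c)$ for some $c\in R$, that is, $z=\varphi^s(c)$. We have $\Tr\dlog y=\dlog\mathrm{Norm}_{E/P}(y)$, since over a Galois closure both sides are the sum of the conjugates of $\dlog y$. On $K^M_d(P)$ we have $\Res\circ\dlog=\dlog\circ\,\partial$, as one sees by lifting units to $R[[Z]]^\times$. So $\delta_E(z,y)=\psi^{-s}(c\cdot\dlog\partial y)=z\cdot\dlog\partial y$. By Lemma \ref{dlog}.iii we may now apply Lemma \ref{Witt} to the difference of the pairings for two charts. We conclude by the surjectivity of $\dlog$.
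\end{proof}

\begin{lemma}\label{rho}
Let $\rho:K^M_r(k)\to\nu_m(k)$ be a homomorphism such that $[y_1]\cdot\rho\{y_1,\dots,y_r\}=0$ for all $y_i\in k^\times$. Then $\rho$ is an integer multiple of $\dlog$.
\end{lemma}
\begin{proof}
For $r=0$ we have $\nu_m(k)=\ZZ/p^m$, so let $r>0$. Such maps form a $\ZZ/p^m$-module in which $\dlog$ has order $p^m$. It suffices to show that its $p$-torsion has order $p$, so we may assume $m=1$.

Let $y$ be a $p$-basis and write $\rho\{y\}=g\dlog y$. As in the proof of Lemma \ref{Witt} we have $(\lambda^py^a)\cdot\rho\{y\}=0$ for $\lambda\in k$ and $a\notin p\ZZ^r$. So the $k$-span of $\psi(y^ag\dlog y)$ vanishes in $T_1(k)$, and hence this form is zero. By \eqref{f:psi} we get $g\in k^p$, and then $\psi$-invariance gives $g\in\FF_p$.

Now fix $y_2,\dots,y_r$. Put $h(w):=\rho\{w,y_2,\dots,y_r\}$ and $l(w):=\dlog\{w,y_2,\dots,y_r\}$. We have shown that $h(w)\in\FF_pl(w)$ whenever $l(w)\ne0$. For such $w$ the forms $l(w)$ and $l(1+w)$ are independent over $\FF_p$. By linear algebra $h$ is a multiple of $l$. So $g$ is unchanged when one member of the $p$-basis is exchanged, and hence it is the same for all $p$-bases. These generate $K^M_r(k)$.
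\end{proof}

\section{The Kummer map}\label{sec:Kummer}

For a complete discretely valued field $F$ of mixed characteristic the Kummer map $K^M_d(F)/p^m\to H^d(F,\ZZ/p^m(d))$ is bijective (\cite{BK} Thm.\ 5.12), and it turns norms into corestrictions. We use it as an identification. Until Thm.\ \ref{kummer} we keep the assumptions of section \ref{sec:symbol}, and $F$ is a finite extension of $K$. The valuation $v$ is normalized by $v(p)=1$, and $a^\flat\in C^\flat$ is a system of $p$-power roots of $a\in F^\times$.

\begin{lemma}\label{relation}
If $v(a)\ge-p^{1-m}$ then $[a^\flat]\in\Wb_m$ is fixed by $G_F$, and $\langle[a^\flat],\{-a,a_2,\dots,a_d\}\rangle=0$ for all $a_i\in F^\times$.
\end{lemma}
\begin{proof}
The Witt coordinates of $\mu:=[\varepsilon]-1$ have valuation $>1$. So $\mu[a^\flat]W(C^{\flat\circ})$ vanishes in $\Wb_m$. Writing $g(a^\flat)=\varepsilon^{c(g)}a^\flat$, we see that $[a^\flat]$ is invariant. We have
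\begin{equation*}
\frac{\chi(g)}{g(\mu)}\equiv\frac1\mu-\frac{\chi(g)-1}2\bmod\mu,\qquad\text{hence}\qquad(g-1)\Big(\frac{[a^\flat]}\mu\otimes\varepsilon\Big)=\Big(c(g)-\frac{\chi(g)-1}2\Big)[a^\flat]\otimes\varepsilon
\end{equation*}
in $\Wb_m(1)$. The cocycle in brackets represents the Kummer class of $-a$. Let $0\to\ZZ/p^m(1)\to U\to\ZZ/p^m\to0$ be the extension with this class. The formula says that $[a^\flat]$ lifts to $(\Wb\otimes U)^{G_F}$. On the other hand $\{-a,a_2,\dots,a_d\}$ lies in the image of the connecting map for $U^\vee(d)$, so it vanishes in $H^d(F,U^\vee(d))$. The claim follows from the naturality of \eqref{f:pairing}.
\end{proof}

\begin{proposition}\label{constants}
There is a unique orientation such that $\langle z,x\rangle=z\cdot\dlog\partial x$ for all $m$, all $F$, all constants $z$ and all $x\in K^M_d(F)$.
\end{proposition}
\begin{proof}
Constants are fixed by $G$, so by corestriction we may assume $F=K$. They form an $R$-submodule of $\cN_{st}(\ZZ/p^m)$ on which $\Gamma$ acts trivially. So on constants $\langle-,x\rangle$ comes from a $\psi$-invariant $\lambda\in\Delta(W_m(\overline k))$. It therefore equals $z\mapsto z\cdot\tilde\rho(x)$, where $\tilde\rho(x):=\lambda(1)\in\nu_m(k)$.

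Apply Lemma \ref{relation} to two units with the same residue class. This shows that $\tilde\rho$ kills the symbols with an entry in $1+pR$. Since $K^M_d(k)/p=0$ (\cite{BK} Thm.\ 2.1), we obtain $\tilde\rho=\rho\circ\partial$. As $-1$ is a $p^m$th power or lies in $1+pR$, Lemma \ref{relation} also shows that $\rho$ satisfies the assumption of Lemma \ref{rho}. Hence $\rho=b_m\dlog$, and by naturality the $b_m$ define an element $b\in\ZZ_p$.

In the standard tower there is a class $x$ with $\Exp^*(x)=\dlog\{Z,t_1,\dots,t_r\}$. By \eqref{f:char} and Prop.\ \ref{delta} its component $x_K$ over $K$ satisfies $\langle1,x_K\rangle=\dlog t$, which has order $p^m$. So $b$ is a unit, and we rescale the orientation by $b^{-1}$.
\end{proof}

From now on we use this orientation. For a general base $R$ we use the one of $R'$.

Let $N\ge1$. We say that an admissible field $E$ is \emph{$N$-close} to $F$ if, for some $l\in\ZZ$, the map $u\mapsto(u^{p^{-l}})^\sharp$ induces a ring isomorphism from $o_E/\mathfrak m_E^{N+1}$ onto the subring $o_F/\mathfrak m_F^{N+1}$ of $o_C/\mathfrak m_F^{N+1}o_C$. It then induces an isomorphism $E^\times/(1+\mathfrak m_E^N)\cong F^\times/(1+\mathfrak m_F^N)$. We call $u\in E^\times$ a \emph{lift} of $a\in F^\times$ if their classes correspond. A lift of a sum of symbols over $F$ is obtained by lifting all entries.

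\begin{proposition}\label{finite}
Let $E$ be $N$-close to $F$ and let $y\in K^M_d(E)$ be a lift of $x\in K^M_d(F)$. Then $\langle[w],x\rangle=\delta_E([w],y)$ for all $w\in E$ with $v_E(w)>-Np^{2-2m}$.
\end{proposition}
\begin{proof}
Let $c\ge0$ be an integer with $p^{2m-2}c<N$. Let $u$ be a lift of $a$ with $v_E(u)\ge-p^{m-1}c$. Since $p\in\mathfrak m_F^{N+1}$, we have $v(a)>-p^{1-m}$. The Witt coordinates of $\varphi^{-l}[u]-[a^\flat]$ have valuation at least $(N-p^{2m-2}c)v(\pi_F)>0$. So $\varphi^{-l}[u]=[a^\flat]$ in $\Wb_m$. If $p=2$ then $u$ also lifts $-a$, and otherwise $-1$ is a $p^m$th power. Lemma \ref{relation} therefore shows that $B_c$ is fixed by $G_F$ and that $\langle[u],\{a,a_2,\dots,a_d\}\rangle=0$.

Comparing two choices of $a$ for the same $u$, we see that symbols with an entry in $1+\mathfrak m_F^N$ pair trivially with $B_c$. So $\langle z,\{a_1,\dots,a_d\}\rangle$ is a function of $z\in B_c$ and of lifts $u_1,\dots,u_d$. It is alternating because $\{a,a\}=\{a,-1\}$. Its difference with $\delta_E$ satisfies a.\ and b.\ of Lemma \ref{Witt}. The tame symbols of $\{a_i\}$ and $\{u_i\}$ differ by a power of Frobenius, so they agree in $K^M_r(k)$. Hence c.\ holds by Prop.\ \ref{delta} and Prop.\ \ref{constants}.
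\end{proof}

We now drop the assumption that the residue field is separably closed. The hypothesis of the next theorem holds in the examples a.\ and b.\ of section \ref{sec:norms}, by the construction of those fields of norms.

\begin{theorem}\label{kummer}
Let $(K_n)$ be a tower of fields with a field of norms $E$ which is $N_n$-close to $K_n$ for large $n$, where $N_n\to\infty$. Let $x\in H^d_{Iw}(K_\infty,\ZZ/p^m(d))$ have components $x_n\in K^M_d(K_n)/p^m$, and let $y_n\in K^M_d(E)$ be any lift of $x_n$. Then
\begin{equation*}
\Exp^*(x)=\lim_{n\to\infty}\dlog y_n
\end{equation*}
in $\nu_m(E)\subseteq\Omega_\bA/p^m$, for the $Z$-adic topology given by any chart.
\end{theorem}
\begin{proof}
Closeness passes to maximal unramified extensions. So by Lemma \ref{local} we may assume that $k$ is separably closed. By \eqref{f:char} and Prop.\ \ref{finite}, the pairing of $\Exp^*(x)-\dlog y_n$ with a given lattice vanishes for large $n$. The claim follows from \eqref{f:perp}.
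\end{proof}

In the Lubin-Tate case a norm compatible $u\in\varprojlim L_n^\times=E^\times$ lifts all its components. So its Kummer class is sent to $\dlog u$. The $\psi$-invariant representative of $\dlog u$ in $\Omega_{\bA_L}$ is $dg_u/g_u$, where $g_u$ is the Coleman series (\cite{SV} Remark 3.15). This is the formula of \cite{SV} Thm.\ 6.2, whose normalization differs from ours by a sign.

\begin{corollary}\label{canonical}
Let $(S_n)$ be any tower with a ring of norms $E$.
\begin{itemize}
\item[i.] The map \eqref{f:Exp} depends neither on the chart nor on the base $(R,t)$ for which $E$ is admissible.
\item[ii.] $H^d_{Iw}(S_\infty,V)=\varprojlim_nH^d(G_n,V)$ for finite $V$. In particular, for a tower of fields $(K_n)$ we have $\varprojlim_nK^M_d(K_n)/p^m\cong K^M_d(E)/p^m$.
\end{itemize}
\end{corollary}
\begin{proof}
i. By Lemma \ref{local} we may assume that the $S_n=K_n$ are fields with separably closed residue fields. Independence of the chart follows from \eqref{f:char} and Prop.\ \ref{delta}.

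Consider a second base, and mark its objects by a tilde. The images of $k$ and $\tilde k$ in $o_{K_0}/p$ contain a common Frobenius power of this ring. So the standard field $\tilde k((Z))$ is admissible for both bases. Define $\tau:T_m(\tilde k)\to T_m(k)$ by $\eta\mapsto\res(\frac{dZ}Z\wedge\eta)$. By Prop.\ \ref{delta} it sends $z\cdot\dlog y$ to $z\cdot\dlog y$, for constants $z$ and $y\in K^M_r(\tilde k)=K^M_r(k)$. These elements generate, so $\tau$ is bijective by symmetry. Lemma \ref{Witt} now gives $\tau\circ\tilde\delta_{E'}=\delta_{E'}$ for every field $E'$ which is admissible for both bases.

Let $e_n$ be the absolute ramification index of $K_n$. Write $o_{K_n}/p=k_n[[Z]]/Z^{e_n}$ and lift $k_n[[Z]]\to o_C/p$ to $o_{C^\flat}$. For $e_n\ge2$ this gives a field $E_n$ which is admissible for both bases and $(e_n-1)$-close to $K_n$. Let $w\in\Et^\times$ satisfy $v(w)>-p^{-2m}$. For large $n$ there is an $a\in K_n$ with $w^\sharp/a\equiv1\bmod p$. A lift $w'\in E_n$ of $a$ satisfies $[w']=[w]$ in $\Wb_m$ and lies in the range of Prop.\ \ref{finite}. That proposition, for both bases, shows that $\tau$ carries the second pairing of $[w]$ with $x_n$ to the first. The $\varphi^i[w]$ generate $\Wb_m^H$, so the claim follows from \eqref{f:char}.

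ii. The map to the projective limit is always surjective. For $V=\ZZ/p^m(d)$ it is injective, because the $x_n$ determine $\Exp^*(x)$ by Lemma \ref{local} and \eqref{f:char}. The same holds for the finite covers of the tower. A general $V$ embeds, over some $G_n$, into a sum of modules induced from $\ZZ/p^m(d)$, and $H^d_{Iw}$ is left exact. The last claim uses Lemma \ref{dlog}.ii.
\end{proof}

This also completes the proof of Thm.\ \ref{main}.

\section{Towers of rigid analytic varieties}\label{sec:global}

Let $k_0$ be a perfect field. Let $X_0$ be a smooth, quasi-compact, separated rigid analytic variety of pure dimension $r=d-1$ over a finite extension of $W(k_0)[1/p]$. Let $(X_n)$ be a tower of finite etale surjections whose limit $X_\infty$ is perfectoid in the sense of \cite{Sz2} Def.\ 4.3. A \emph{space of norms} is an adic space $Y$ over $k_0$, which locally is a smooth rigid variety over a field $k_0((\varpi))$, together with a $k_0$-isomorphism between its completed perfection and $X_\infty^\flat$. An example is the good reduction locus of the anticanonical tower of Siegel varieties, combined with the cyclotomic tower. There $Y$ is a neighbourhood of the ordinary locus in characteristic $p$ (\cite{Sz3} \S III.2).

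A quasi-compact separated etale $U\to Y$ is the same as a tower $(U_n)_{n\gg0}$ obtained by pullback from such a space over some $X_n$ (\cite{Sz1} \S7). In particular local systems on $X_0$ give local systems on $Y$. Let $\TT:=\Spa W(k_0)\langle t_i^{\pm1}\rangle[1/p]$. We call $U$ \emph{small} if
\begin{itemize}
\item[--] $U=\Spa E$ is connected and etale over a polydisc over a field $k_0((\varpi))$, and
\item[--] the $U_n$ form a tower of finite etale covers of $\TT$ with affinoid perfectoid limit.
\end{itemize}
Then $E$ is a ring of norms. Indeed, $\Rb=k_0[t_i^{\pm1}]$ and $E^\circ/\varpi$ are of finite type over $k_0$, and $\Et^\circ/\varpi$ is integral over $\Rb$. The points of $U$ above the Gauss point of $\TT$ are its \emph{boundary points}. They are the points which carry the local towers.

An affinoid which is etale over the closed unit polydisc also admits a finite etale map to it (\cite{Ach} Prop.\ 6.6.1). The polydisc is covered by the $2^r$ tori $\TT_a:=\{|t_i-a_i|=1\text{ for all }i\}$ with $a\in\{0,1\}^r$. So the small objects form a basis of $Y_{et}$. We let $\nu_m$ be the sheaf associated with $\Spa E\mapsto\nu_m(E)$.

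\begin{lemma}\label{glue}
The maps \eqref{f:Exp} commute with pullback along every morphism $U'\to U$ of small objects.
\end{lemma}
\begin{proof}
Fix a class $x$ on $U$. Call a small $U'\to U$ \emph{good} if $\Exp^*(x|U')=\Exp^*(x)|U'$. By Lemma \ref{local} this can be tested in the local tower at any one boundary point of $U'$. By Cor.\ \ref{canonical}.i the test depends only on that point. It is unchanged by a finite extension of the local tower, because $\Exp^*$ is natural for $V\to\Ind V$. So let $y\in U$ be the image of a boundary point of $U'$. It suffices to show that $y$ is a boundary point of a good open subset of $U$.

The image $y_0\in\TT$ of $y$ is a discrete valuation whose residue field has transcendence degree $r$ over $k_0$. The graded ring of $W(k_0)[1/p][t]$ for this valuation contains $r$ homogeneous elements which are algebraically independent over the graded ring of the ground field. Taking powers and scaling, we find polynomials $f_1,\dots,f_r$ with $|f_i(y_0)|=1$ and algebraically independent residues. Put
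\begin{equation*}
\TT':=\{|f_1|\ge1,\dots,|f_r|\ge1\}\subseteq\TT .
\end{equation*}
The functions $1/f_i$ show that $y_0$ specializes to a generic point of the reduction of $\TT'$. So $y_0$ lies in the Shilov boundary of $\TT'$. Every rank one point of the polydisc is joined to the Gauss point by a path along which $|f|$ is nondecreasing for all polynomials $f$ (\cite{Ber} \S6.1). Hence $\TT'$ is connected and contains the Gauss point of $\TT$, which is again a Shilov point.

Let $U''$ be the connected component of $y$ in the preimage of $\TT'$ in $U$. It surjects onto $\TT'$, so it contains a boundary point of $U$. Choose a finite etale map from $\TT'$ to the polydisc. The Shilov points of $\TT'$ are the preimages of the Gauss point. The connected components of the preimages of the $\TT_a$ in $U''$ form a finite covering of $U''$ by small open subsets. Their boundary points are their points above the Shilov points of $\TT'$. So one of them shares a boundary point with $U$ and is good, and one of them has $y$ as a boundary point. If two of them meet, their intersection is open and closed in the preimage of some connected $\TT_a\cap\TT_b$. It then surjects onto $\TT_a\cap\TT_b$ and contains a common boundary point. As $U''$ is connected, all members of the covering are good.
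\end{proof}

\begin{theorem}\label{global}
Suppose that the tower $(X_n)$ has a space of norms $Y$. For every local system $V$ of finite abelian $p$-groups on $X_{0,et}$ there is a canonical isomorphism
\begin{equation*}
R\varprojlim_nR\Gamma(X_{n,et},V)\cong R\Gamma(Y_{et},V(-d)\otimes\nu)[-d],
\end{equation*}
where the limit is formed with respect to the trace maps.
\end{theorem}
\begin{proof}
Put $\mathcal I(V)(U):=R\varprojlim_nR\Gamma(U_{n,et},V)$. Computed with Godement resolutions, this is a complex of presheaves in degrees $\ge0$ on the quasi-compact separated objects of $Y_{et}$. It satisfies etale descent, since finite coverings come from finite level and descent commutes with $R\varprojlim$. So the left hand side is $R\Gamma(Y_{et},\mathcal I(V))$.

On a connected affinoid the cohomology of $V$ is that of the fundamental group (\cite{Sz2} Thm.\ 4.9). Hence Thm.\ \ref{main} computes $\mathcal I(V)(U)$ for small $U$. The cohomology lies in the degrees $d$ and $d+1$, and each class of degree $d+1$ dies on a finite etale cover. So $\mathcal I(V)$ has a single cohomology sheaf $\mathcal H(V)$, in degree $d$, and $\mathcal H$ is exact. By Lemma \ref{glue} the maps \eqref{f:Exp} define an isomorphism $\mathcal H(\ZZ/p^m(d))\cong\nu_m$. If $p^mV=0$, local sections of $V(-d)$ are homomorphisms $\ZZ/p^m(d)\to V$. This gives a map $V(-d)\otimes\nu_m\to\mathcal H(V)$. It is an isomorphism, because both sides are right exact and $V$ is locally a cokernel of a map between sums of copies of $\ZZ/p^m(d)$.
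\end{proof}

\end{document}
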